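# The GUE–chGUE transition from one Laplace transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa and Kieburg found the joint density, the skew-orthogonal polynomials and the Pfaffian correlation kernel for the singular values of $W=H_1+i\mu H_2$, where $H_1,H_2$ are independent GUE matrices. We give a short, self-contained proof for all matrix sizes, with all constants. The Laplace transform of $WW^*$ factors over independent matrix entries, and the product is Schur's Pfaffian divided by a Vandermonde determinant. This gives the density. The polynomials then come from a geometric series.

## 1. Introduction

### The theorem

Let $H_1,H_2$ be independent $N\times N$ Hermitian matrices with density proportional to $e^{-\operatorname{Tr}H^2/2}$. Fix $0<\mu<1$ and put $W=H_1+i\mu H_2$. As in [KK], the endpoints $\mu=0,1$ are limiting cases. Let $x_1,\dots,x_N$ be the eigenvalues of $WW^*$ in random order. Set
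$$a=1+\mu^2,\qquad c=1-\mu^2,\qquad \alpha=\frac a{4\mu^2},\qquad \beta=\frac c{4\mu^2},\qquad \kappa=2\sqrt\pi\,\mu,$$
and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $x,y\ge0$ define
$$f(x)=\sqrt\pi\,e^{-\alpha x}I_0(\beta x),$$
$$F(x,y)=e^{-\alpha(x+y)}\int_0^\pi\tan\theta\,\sinh[\beta(x-y)\sin2\theta]\;I_0(2\beta\sqrt{xy}\cos2\theta)\,d\theta,$$
where $I_0$ is the modified Bessel function. Write $\langle\phi,\psi\rangle=\iint\phi(x)F(x,y)\psi(y)\,dx\,dy$.

For an antisymmetric $N\times N$ matrix $(A_{ij})$ and a vector $(v_i)$, the symbol $\operatorname{Pf}[A_{ij};v_i]$ means $\operatorname{Pf}A$ if $N$ is even, and $\operatorname{Pf}\begin{pmatrix}A&v\\-v^T&0\end{pmatrix}$ if $N$ is odd.

With $L_n$ the Laguerre polynomials, define the monic polynomials
$$q_j(x)=j!\,(-a)^j\sum_{0\le l\le j/2}\binom{2l}l\Big(\frac c{2a}\Big)^{2l}L_{j-2l}(x/a),\qquad \tilde q_j=q_{j+1}-c^2j(j+1)\,q_{j-1},$$
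and the constants $h_j=\kappa^2c^{2j+1}j!\,(j+1)!$.

**Theorem** (Kanazawa–Kieburg).

**(a)** For every $N\ge1$, the joint density of $x_1,\dots,x_N$ is
$$p(x)=\frac{C_N}{N!}\,\Delta(x)\operatorname{Pf}[F(x_i,x_j);f(x_i)],\qquad C_N=\prod_{j=0}^{N-1}\frac1{\kappa\,c^j\,j!}.$$

**(b)** If $i\equiv j\pmod 2$, then $\langle q_i,q_j\rangle=\langle\tilde q_i,\tilde q_j\rangle=0$ and $\langle\tilde q_i,q_j\rangle=h_j\delta_{ij}$. If $j$ is odd, then $\int q_jf=\int\tilde q_jf=0$.

**(c)** For even $N$ put $F_N=F$. For odd $N$ put
$$F_N(x,y)=F(x,y)-\frac{f(x)\eta(y)-\eta(x)f(y)}\kappa,\qquad \eta(y)=\int F(u,y)\,du.$$
Define
$$\begin{aligned}
K(x,y)&=\sum_{\substack{0\le j\le N-2\\ j\equiv N\ (2)}}\frac{\tilde q_j(x)q_j(y)-q_j(x)\tilde q_j(y)}{h_j},\\
S(x,y)&=\int F_N(u,x)K(u,y)\,du+1_{\{N\text{ odd}\}}\,\frac{f(x)}\kappa,\\
T(x,y)&=-F_N(x,y)+\iint F_N(u,x)F_N(v,y)K(u,v)\,du\,dv.
\end{aligned}$$
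Then the correlation functions $R_k=\frac{N!}{(N-k)!}\int p\,dx_{k+1}\cdots dx_N$ are
$$R_k(y_1,\dots,y_k)=(-1)^{k(k-1)/2}\operatorname{Pf}\begin{pmatrix}T(y_i,y_j)&S(y_i,y_j)\\-S(y_j,y_i)&K(y_i,y_j)\end{pmatrix},$$
where each of the four blocks is $k\times k$.

**Conventions.** The paper [KK] uses the variables $\lambda=\sqrt x$. Its weights are $g(\lambda)=2\lambda f(\lambda^2)$ and $G(\lambda,\lambda')=4\lambda\lambda'F(\lambda^2,\lambda'^2)$. Its kernels $K_N,G_N,W_N$ correspond to $K,S,T$.

It writes $\tilde q_j$ as a longer Laguerre sum plus an arbitrary multiple of $q_j$, which affects neither (b) nor (c). To match that sum with ours, put $b_l=4^{-l}\binom{2l}l$ and collect terms using
$$(j-2l+2)b_{l-1}-(j-2l+1)b_l=(j+1)(b_{l-1}-b_l).$$
We have corrected a few misprints of the arXiv version. They concern the signs of $\Delta$, of the skew norms, of the Laguerre sums and of the double integral in $W_N$, and a stray factor $\lambda$ in the integrals defining $\bar g$ and $H$.

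### Previous proofs

Kanazawa and Kieburg [KK] prove (a) by a singular value decomposition, which leaves a unitary group integral with a quadratic exponent. They evaluate it by a Hubbard–Stratonovich transformation, diagonalization of the auxiliary matrix, the Berezin–Karpelevich integral, Schur's Pfaffian identity, de Bruijn's formula with a singular kernel, and tabulated Bessel integrals. For (b) they make a separate calculation with Heine-type formulas, Grassmann integrals, a second Hubbard–Stratonovich transformation and superbosonization.

Liu and Wang [LW] extend the density to a spiked rectangular model whose larger dimension is even, and give contour integrals for the kernel. Their proof of the density uses the group integral of [KK], and supplies the justification for the singular de Bruijn step. These are the only derivations I know.

### What is new

The contribution is the proof of (a) and (b).

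- For (a), we compare the Laplace transforms of the two sides. This removes the singular value decomposition, the auxiliary matrix, the quadratic group integral, the Berezin–Karpelevich formula and the singular integrals. The only group integral is the Harish-Chandra–Itzykson–Zuber (HCIZ) formula, whose short proof is included.
- For (b), we expand the transform already computed for (a) as a geometric series. No matrix integral or supersymmetry is needed.
- The same proof covers $W+\zeta\mathbf 1$ for every complex $\zeta$. The group integral of [KK] becomes a corollary (Section 6).

The idea that the diagonal of a unitarily invariant matrix determines its spectral law is known as the derivative principle. It is due to Faraut and to Christandl, Doran, Kousidis and Walter; see [KZ]. The Gaussian integral (6) below is equivalent to the normalizing constant of the spiked model in [LW], and the rational function in (8) appears in their kernel. The passage from (a) and (b) to (c) is the standard argument of [TW, R, BS], included for completeness.

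## 2. Three classical identities

**Schur's identity** [S]. For $r_1,\dots,r_N>0$,
$$\operatorname{Pf}\Big[\frac{r_i-r_j}{r_i+r_j};1\Big]=\prod_{i<j}\frac{r_i-r_j}{r_i+r_j}.\tag{1}$$

*Proof.* The left side times $\prod_{i<j}(r_i+r_j)$ is an alternating polynomial of degree $\binom N2$, hence a constant times $\Delta(r)$. Letting every $r_i/r_{i+1}\to\infty$ shows that the constant is $1$. ∎

**De Bruijn's identity** [dB]. Let $m$ be a measure, $F$ any antisymmetric function, and $f,\phi_1,\dots,\phi_N$ any functions. If the integrals on the right converge absolutely, then
$$\frac1{N!}\int\det[\phi_i(x_j)]\operatorname{Pf}[F(x_i,x_j);f(x_i)]\,dm^{\otimes N}=\operatorname{Pf}\Big[\iint\phi_iF\phi_j\,dm\,dm;\int\phi_if\,dm\Big].\tag{2}$$

*Proof.* By antisymmetry, replace $\det[\phi_i(x_j)]/N!$ by $\prod_i\phi_i(x_i)$. Each variable occurs in exactly one factor of each term of the Pfaffian. Integrate term by term. ∎

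**The HCIZ formula** [HC, IZ]. Let $dU$ be Haar probability measure on $\mathrm U(N)$. For real vectors $s,x$, each with distinct entries,
$$\int e^{\operatorname{Tr}(\operatorname{diag}(s)\,U\operatorname{diag}(x)\,U^*)}\,dU=\Big(\prod_{j<N}j!\Big)\frac{\det[e^{s_ix_j}]}{\Delta(s)\Delta(x)}.\tag{3}$$

*Proof* (following [B, F]). We use induction, the case $N=1$ being trivial. Assume $x_1>\dots>x_N$. Shifting all $s_i$ multiplies both sides by the same factor, so assume $s_N=0$. The exponent then involves only the upper left $(N-1)\times(N-1)$ corner $M'$ of $U\operatorname{diag}(x)U^*$. The law of $M'$ is invariant under unitary conjugation. By Cramer's rule,
$$\det(z-M')=\sum_j|U_{Nj}|^2\prod_{k\ne j}(z-x_k).$$

The vector $(|U_{Nj}|^2)_j$ is uniform on the simplex. By Lagrange interpolation, the display maps the open simplex affinely and bijectively onto the monic polynomials whose roots lie in the box $x_j>y_j>x_{j+1}$, $j<N$. The map from roots to coefficients has Jacobian $\pm\Delta(y)$. So the eigenvalues $y$ of $M'$ have density $(N-1)!\,\Delta(y)/\Delta(x)$ on this box. The constant comes from integrating the Vandermonde determinant column by column.

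By induction, the left side of (3) is $\prod_{j<N}j!\big/(\Delta(s)\Delta(x))$ times
$$\int_{\rm box}\det[s_ie^{s_iy_j}]_{i,j<N}\,dy=\det[e^{s_ix_j}-e^{s_ix_{j+1}}]_{i,j<N}=\det[e^{s_ix_j}]_{i,j\le N}.$$
The last equality holds because row $N$ consists of ones. ∎

## 3. The joint density

Put
$$D(s,t)=(1-as)(1-at)-c^2st=4\mu^2\big[(\alpha-s)(\alpha-t)-\beta^2\big].$$
In particular $D(s,s)=(1-2s)(1-2\mu^2s)$. Write
$$\hat f(s)=\int e^{sx}f(x)\,dx,\qquad \hat F(s,t)=\iint e^{sx+ty}F(x,y)\,dx\,dy.$$
The explicit form of the weights is used only in the following lemma.

**Lemma.** For $s,t<\frac12$ these integrals converge absolutely, and
$$\hat f(s)=\frac\kappa{\sqrt{D(s,s)}},\qquad \hat F(s,t)=\hat f(s)\hat f(t)\,\frac{c\,(s-t)}{D(s,t)}.\tag{4}$$

*Proof.* We have $I_0(u)\le e^{|u|}$, $|\sinh u|\le|u|e^{|u|}$ and $\tan\theta\sin2\theta=1-\cos2\theta$. By Cauchy–Schwarz, $|x-y||\sin2\theta|+2\sqrt{xy}\,|\cos2\theta|\le x+y$. So the $\theta$-integrand in $F$ is at most $2\beta|x-y|e^{\beta(x+y)}$ in modulus. Since $\alpha-\beta=\frac12$, this gives convergence and justifies Fubini's theorem.

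We use the elementary integral
$$\int_0^\pi\frac{d\theta}{A-B\sin2\theta}=\frac\pi{\sqrt{A^2-B^2}}\qquad(A>|B|).\tag{5}$$
Since $I_0(u)=\frac1\pi\int_0^\pi e^{u\sin2\theta}d\theta$, it gives $\hat f(s)=\sqrt\pi\,[(\alpha-s)^2-\beta^2]^{-1/2}$. This is the first formula.

For the second, put $A=(\alpha-s)(\alpha-t)-\beta^2>0$ and $B=\beta(s-t)$. Then
$$A^2-B^2=[(\alpha-s)^2-\beta^2]\,[(\alpha-t)^2-\beta^2]>0.$$
Termwise integration of the power series of $I_0$ gives
$$\iint e^{-ux-vy}I_0(2w\sqrt{xy})\,dx\,dy=\frac1{uv-w^2}\qquad(u,v>0,\ uv>w^2).$$
Apply this to the two exponentials in $\sinh$, with $u=\alpha-s\mp\beta\sin2\theta$, $v=\alpha-t\pm\beta\sin2\theta$ and $w=\beta\cos2\theta$. Then $uv-w^2=A\mp B\sin2\theta$, so
$$\hat F(s,t)=\int_0^\pi\frac{B\,(1-\cos2\theta)}{A^2-B^2\sin^22\theta}\,d\theta=\frac BA\cdot\frac\pi{\sqrt{A^2-B^2}}.$$
Here the cosine term cancels under $\theta\mapsto\theta+\pi/2$, and the rest is (5) after partial fractions. The two factors on the right are $c(s-t)/D(s,t)$ and $\hat f(s)\hat f(t)$. ∎

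### Proof of (a)

Let $\Sigma=\operatorname{diag}(s_1,\dots,s_N)$ have distinct negative entries.

*Step 1: the transform of $WW^*$.* We have
$$\operatorname{Tr}\Sigma WW^*=\sum_is_i|W_{ii}|^2+\sum_{i<j}\big(s_i|W_{ij}|^2+s_j|W_{ji}|^2\big),$$
and the summands are independent. The real and imaginary parts of $W_{ii}$ are independent centred Gaussians with variances $1$ and $\mu^2$. Hence
$$\mathbb E\,e^{s|W_{ii}|^2}=D(s,s)^{-1/2}=\hat f(s)/\kappa.$$
For $i<j$ we have $(W_{ij},\overline{W_{ji}})=(X+i\mu Y,\,X-i\mu Y)$, where $X,Y$ are independent standard complex Gaussians. This is a circular complex Gaussian vector with covariance $\Gamma=\begin{pmatrix}a&c\\c&a\end{pmatrix}$. It contributes the factor $1/\det(\mathbf 1-\operatorname{diag}(s_i,s_j)\Gamma)=1/D(s_i,s_j)$. Therefore
$$\mathbb E\,e^{\operatorname{Tr}\Sigma WW^*}=\prod_i\frac{\hat f(s_i)}\kappa\prod_{i<j}\frac1{D(s_i,s_j)}.\tag{6}$$

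*Step 2: the transform of the claimed law.* The function $p$ is symmetric and integrable. Let $\mathcal P$ be the image of the finite signed measure $p(x)\,dx\,dU$ under $(x,U)\mapsto U\operatorname{diag}(x)U^*$. By (3) and then (2),
$$\int e^{\operatorname{Tr}\Sigma M}\,d\mathcal P(M)=\frac{C_N\prod_{j<N}j!}{\Delta(s)}\operatorname{Pf}[\hat F(s_i,s_j);\hat f(s_i)].$$
With $r(s)=(1-2\mu^2s)/(1-2s)$, clearing denominators shows that
$$\frac{c\,(s-t)}{D(s,t)}=\frac{r(s)-r(t)}{r(s)+r(t)}.\tag{7}$$
So by (4) and (1), the Pfaffian equals
$$\prod_i\hat f(s_i)\prod_{i<j}\frac{c\,(s_i-s_j)}{D(s_i,s_j)}.$$
Since $C_N\prod_{j<N}j!=\kappa^{-N}c^{-N(N-1)/2}$, the transform of $\mathcal P$ is exactly (6).

*Step 3: uniqueness.* Both $\mathcal P$ and the law of $WW^*$ are supported on positive semidefinite matrices and are invariant under unitary conjugation. Their Laplace transforms therefore agree on the open set of all negative definite $\Sigma$ with simple spectrum. By uniqueness of the Laplace transform of finite signed measures, the two measures are equal. Taking eigenvalues in random order proves (a). ∎

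## 4. The polynomials

### Proof of (b)

For small $z,w$, substitute $s=z/(1+az)$ and $t=w/(1+aw)$. Then
$$D(s,t)=\frac{1-c^2zw}{(1+az)(1+aw)},\qquad \frac{\hat F(s,t)}{\hat f(s)\hat f(t)}=\frac{cz-cw}{1-c^2zw}.\tag{8}$$
Define polynomials $P_n$ by
$$\frac{e^{sx}}{\hat f(s)}=\sum_{n\ge0}P_n(x)\,(cz)^n.$$
Because $f$ and $F$ decay exponentially, Taylor coefficients at $z=w=0$ may be taken under the integral sign. Doing so in $\int e^{sx}f(x)\,dx/\hat f(s)=1$ and in (8) gives
$$\int P_nf=\delta_{n0},\qquad \langle P_m,P_n\rangle=\delta_{m,n+1}-\delta_{m+1,n}.\tag{9}$$

The Laguerre generating function reads $\sum_nL_n(x/a)(-az)^n=e^{sx}/(1+az)$. Multiplying by $\sum_l\binom{2l}l(cz/2)^{2l}=(1-c^2z^2)^{-1/2}$ gives
$$\sum_jq_j(x)\frac{z^j}{j!}=\frac{e^{sx}}{(1+az)\sqrt{1-c^2z^2}}=\frac\kappa{1-c^2z^2}\cdot\frac{e^{sx}}{\hat f(s)}.\tag{10}$$
Hence
$$q_j=\kappa c^jj!\,(P_j+P_{j-2}+\cdots),\qquad \tilde q_j=\kappa c^{j+1}(j+1)!\,P_{j+1}.$$

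Let $i\equiv j\pmod2$. By (9), $\langle P_m,P_n\rangle=0$ when $m\equiv n\pmod 2$. Thus $\langle q_i,q_j\rangle=\langle\tilde q_i,\tilde q_j\rangle=0$. The remaining product telescopes:
$$\langle P_{i+1},\,P_j+P_{j-2}+\cdots\rangle=1_{\{i\le j\}}-1_{\{i+2\le j\}}=\delta_{ij}.$$
Finally, for odd $j$ neither $q_j$ nor $\tilde q_j$ involves $P_0$, so both integrate to zero against $f$. ∎

## 5. The correlation functions

### Proof of (c)

Replacing $F$ by $F_N$ does not change $p$. For odd $N$ it only adds multiples of the bordering row and column to the others. Also, for odd $N$ we have $\int F_N(u,y)\,du=0$, because $\int f=\kappa$ and $\int\eta=0$. The kernels $F_N$ and $F$ give the same skew product on polynomials that integrate to zero against $f$.

Let $\phi=(\tilde q_{N-2},q_{N-2},\tilde q_{N-4},q_{N-4},\dots)^T$, with a final entry $1$ if $N$ is odd. Its entries are monic of degrees $N-1,\dots,0$, so $\det[\phi_i(x_j)]=\Delta(x)$. Let $m_0$ be Lebesgue measure on $[0,\infty)$.

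To treat both parities together, for odd $N$ we adjoin a point $*$ of $m_0$-mass one. We put $F_N(x,*)=-F_N(*,x)=f(x)$ and $F_N(*,*)=0$, let all polynomials vanish at $*$, and append the indicator of $*$ to $\phi$.

By (b), the matrix
$$A=\iint\phi(x)F_N(x,y)\phi(y)^T\,dm_0\,dm_0$$
is block diagonal with blocks $\begin{pmatrix}0&h_j\\-h_j&0\end{pmatrix}$. For odd $N$ there is a last block with $\kappa$ in place of $h_j$.

Put $\Phi(y)=\int\phi(u)F_N(u,y)\,dm_0(u)$. For odd $N$ and $y\ge0$, the last two entries of $\phi(y)$ are $(1,0)$, and those of $\Phi(y)$ are $(0,-f(y))$. Inverting the blocks gives, for $x,y\ge0$,
$$-\phi(x)^TA^{-1}\phi(y)=K,\qquad-\Phi(x)^TA^{-1}\phi(y)=S,\qquad-\Phi(x)^TA^{-1}\Phi(y)=T+F_N,\tag{11}$$
with the right sides evaluated at $(x,y)$.

Let $Z(t)$ be the integral of $p$ against the $N$-th power of the measure $dx+\sum_{i\le k}t_i\delta_{y_i}$. It is a polynomial in $t$ with $Z(0)=1$, and its coefficient of $t_1\cdots t_k$ is $R_k(y)$. Write $\mathsf F,\mathsf K,\mathsf S,\mathsf T$ for the $k\times k$ matrices of $F_N,K,S,T$ at $(y_i,y_j)$, and put $\mathsf t=\operatorname{diag}(t_i)$. By (2),
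$$Z(t)=\frac{\operatorname{Pf}(A+VBV^T)}{\operatorname{Pf}A},\qquad B=\begin{pmatrix}0&\mathbf 1\\-\mathbf 1&\mathsf F\end{pmatrix},$$
where $V$ has columns $\Phi(y_1),\dots,\Phi(y_k),t_1\phi(y_1),\dots,t_k\phi(y_k)$. Using $\det B=1$, the identity $\det(\mathbf 1+XY)=\det(\mathbf 1+YX)$, and (11), we get
$$Z(t)^2=\det(-B^{-1}-V^TA^{-1}V)=\det\begin{pmatrix}\mathsf T&\mathbf 1+\mathsf S\mathsf t\\-\mathbf 1-\mathsf t\mathsf S^T&\mathsf t\mathsf K\mathsf t\end{pmatrix}.$$

So the polynomial $Z(t)$ is the Pfaffian of the last matrix times a constant sign. Setting $t=0$ shows that the sign is $(-1)^{k(k-1)/2}$. In each term of this Pfaffian, $t_i$ can come only from the single factor with index $k+i$. The identity blocks therefore do not contribute to the coefficient of $t_1\cdots t_k$, and (c) follows. ∎

This completes the proof of the theorem.

## 6. Two by-products

Nothing in this section is used above.

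### Complex shifts

For $\zeta\in\mathbb C$, let $\nu$ be the probability measure on $[0,\infty)$ with transform
$$\hat\nu(s)=\exp\Big[\frac{(\operatorname{Re}\zeta)^2s}{1-2s}+\frac{(\operatorname{Im}\zeta)^2s}{1-2\mu^2s}\Big].$$
It is the convolution of two compound Poisson laws with exponential jumps.

**Proposition.** The theorem holds for $W+\zeta\mathbf 1$, with the same $C_N$ and $h_j$, if $f$ and $F$ are replaced by $f_\zeta=f*\nu$ and $F_\zeta=F*(\nu\otimes\nu)$, and the generating function (10) is divided by $\hat\nu(s)$.

*Proof.* The shift preserves unitary invariance and changes only the diagonal entries. Completing the square gives $\mathbb E\,e^{s|W_{ii}+\zeta|^2}=\hat f_\zeta(s)/\kappa$, so (6) holds with $f_\zeta$. The new weights decay exponentially, satisfy the second identity in (4), and have $\int f_\zeta=\kappa$. Together with the last expression in (10), these are the only properties the proof used. ∎

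### The group integral of [KK]

Put $\gamma(u)=e^{-(u-\xi)^2/2}$ and
$$\mathcal C(b)=\sqrt2\int_{\mathbb R}I_0(2bu)\gamma(u)\,du,$$
$$\mathcal B(b,b')=\iint_{\mathbb R^2}\frac{u-v}{u+v}\big[I_0(2bu)I_0(2b'v)-I_0(2bv)I_0(2b'u)\big]\gamma(u)\gamma(v)\,du\,dv.$$

**Corollary.** Let $\xi\in\mathbb C$, and let $A,B$ be complex $N\times N$ matrices such that $AB$ has distinct eigenvalues $b_1^2,\dots,b_N^2$. Then
$$\mathcal I:=\int e^{\xi\operatorname{Tr}(AU+U^*B)+\frac12\operatorname{Tr}[(AU)^2+(U^*B)^2]}\,dU=\Big(\prod_{j=0}^{N-1}\frac{j!}{\sqrt{4\pi}}\Big)\frac{e^{-\sum b_i^2}}{\Delta(b^2)}\operatorname{Pf}[\mathcal B(b_i,b_j);\mathcal C(b_i)].$$

*Proof.* The integral is entire in $(\xi,A,B)$. It is invariant under $(A,B)\mapsto(gAh^{-1},hBg^{-1})$ for unitary $g,h$, hence for all invertible $g,h$. By analyticity it therefore suffices to take $\xi$ real and $A=B=\operatorname{diag}(b_i)$, with $b_i=\sqrt{\beta x_i}>0$.

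Put $\zeta=2\xi\sqrt\beta$, $\rho=\alpha+\beta$ and $\ell=2e^{\zeta^2/2}$. We claim that
$$e^{-\rho x}\,\mathcal C(\sqrt{\beta x})=\ell f_\zeta(x),\qquad e^{-\rho(x+y)}\,\mathcal B(\sqrt{\beta x},\sqrt{\beta y})=\ell^2F_\zeta(x,y).\tag{12}$$
We compare transforms at sufficiently negative $s,t$. Fubini's theorem applies, since the bracket in $\mathcal B$ is bounded by $2(b+b')|u+v|\,e^{2(b+b')\max(|u|,|v|)}$.

The transform in $x$ of $\sqrt2\,e^{-\rho x}I_0(2u\sqrt{\beta x})\gamma(u)$ is
$$\frac{\sqrt2}{\rho-s}\,e^{\beta u^2/(\rho-s)}\gamma(u)=\ell\,\hat f_\zeta(s)\,n_s(u),$$
where $n_s$ is the normal density with variance $\sigma_s=r(s)/\mu^2$ and mean $\xi\sigma_s$. This gives the first identity in (12).

For independent $u\sim n_s$ and $v\sim n_t$, the variable $u/\sigma_s-v/\sigma_t$ is centred and independent of $u+v$. Hence
$$\mathbb E[u-v\mid u+v]=(u+v)\,\frac{r(s)-r(t)}{r(s)+r(t)}.$$
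Integrating first along the lines $u+v=\text{const}$, and using (7) and (4), gives the second identity.

Finally, $Y=W+\zeta\mathbf 1$ has density
$$(2\pi\mu)^{-N^2}\exp\Big[-\alpha\operatorname{Tr}YY^*+\tfrac\beta2\operatorname{Tr}(Y^2+Y^{*2})+\tfrac\zeta2\operatorname{Tr}(Y+Y^*)-\tfrac{N\zeta^2}2\Big].$$
For $Y=U\operatorname{diag}(\sqrt x)V$, the classical singular value Jacobian is
$$dY=\frac{\pi^{N^2}}{N!\prod_{j<N}j!^2}\,\Delta(x)^2\,dx\,dU\,dV.$$
So the squared singular values of $Y$ have density
$$\frac{(2\mu)^{-N^2}e^{-N\zeta^2/2}}{N!\prod_{j<N}j!^2}\,\Delta(x)^2e^{-\alpha\sum x_i}\,\mathcal I.$$
Equate this with the density given by the Proposition. Substituting (12) and $\Delta(b^2)=\beta^{N(N-1)/2}\Delta(x)$ gives the stated formula. ∎
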